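\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimv}{\underline{dim}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Pol}{Pol}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\G{\mathbb{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cF{\mathcal{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title[Preprojective algebras and the $K$-theory of MV cycles]{The Baumann-Kamnitzer-Knutson conjecture on preprojective algebras and Mirkovi\'{c}-Vilonen cycles}
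\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirkovi\'{c}-Vilonen polytopes can be read off both from cycles in the affine Grassmannian and from modules over the preprojective algebra. Baumann, Kamnitzer and Knutson conjectured an explanation: every module $M$ should have a coherent sheaf on a union of MV cycles, whose sections in degree $n$ give the cohomology of the variety of submodules of $M[t]/t^{n}$. In this paper we prove that the conjecture holds in equivariant $K$-theory, for every module in every simply-laced finite type. The support cycle of our class is the expansion of the character of $M$ in the MV basis. We also show that the conjecture as originally stated is false, even for an injective module of type $A_{9}$. The main tools are a reflection formula valid for arbitrary modules and a lifting property of Bott-Samelson varieties.
\end{abstract}

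\maketitle

\section{Introduction}\label{sec introduction}
Let $G$ be a simple, simply connected complex group of simply-laced type, and let $N$ be a maximal unipotent subgroup. The Mirkovi\'{c}-Vilonen (MV) cycles in the affine Grassmannian of the dual group $G^{\vee}$ give bases of the irreducible representations of $G$ \cite{MV}, and these glue to a basis of $\C[N]$ \cite{BKK}. The moment polytopes of the cycles are the MV polytopes, introduced by Anderson \cite{An} and determined by Kamnitzer \cite{Kam}.

The same polytopes occur in the representation theory of the preprojective algebra $\Lambda$. By work of Baumann and Kamnitzer \cite{BK} and of Baumann, Kamnitzer and Tingley \cite{BKT}, the dimension vectors of the submodules of a general $\Lambda$-module span an MV polytope. Jiang and Sheng \cite{JS} used this description to prove one inclusion in the Anderson-Mirkovi\'{c} conjecture. However, the two families of polytopes are matched through combinatorics. This does not say how a module is related to the cycles themselves.

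\begin{ques}[cf.\ \cite{BKK}, Question 1.2]\label{ques BKK}
Which equivariant invariants of MV cycles, beyond their polytopes, are encoded in $\Lambda$-modules?
\end{ques}

Baumann, Kamnitzer and Knutson proposed an answer, which we call the BKK conjecture (see Conjecture \ref{conj BKK}). For a $\Lambda$-module $M$, let $\G(M[t]/t^{n})$ be the variety of $\Lambda[t]$-submodules of $M\otimes\C[t]/t^{n}$. They predicted a coherent sheaf $\cF_{M}$ on a union of MV cycles such that the sections of $\cF_{M}(n)$ are the cohomology of $\G(M[t]/t^{n})$, for all $n$.

They showed that the asymptotics of the Euler characteristics of these varieties are given by Duistermaat-Heckman measures of MV cycles. For Schubert varieties in cominuscule flag varieties they matched the Euler characteristics exactly \cite{BKK}. For modules coming from the path algebra of a quiver, Hilburn, Kamnitzer and Weekes \cite{HKW} constructed a quasi-coherent sheaf by means of Coulomb branches. We know of no result for arbitrary $\Lambda$-modules beyond the leading asymptotics.

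In this paper we settle the conjecture. Our main result is that it holds for every module once sheaves and cohomology are replaced by their classes in equivariant $K$-theory (see Theorem \ref{thm main}). The class is integral, has the predicted support and gives the exact answer for every $n$. Its multiplicities along the MV cycles are the coefficients, in the MV basis, of the element $\xi_{M}\in\C[N]$ attached to $M$. Its moment polytope is, up to sign, the polytope of $M$ (see Corollary \ref{cor polytope}).

We also show that the original statement is false (see Theorem \ref{thm counterexample}). For an injective module of type $A_{9}$, the total Betti number of $\G(M[t]/t^{n})$ grows faster than the Hilbert function of any sheaf with the required support.

The proof of the main result has two steps. First we show that a generating function for chains of submodules has poles only along roots (see Theorem \ref{thm poles}). Then we prove that this condition on poles is enough to produce classes on MV cycles (see Theorem \ref{thm realization}). The second step adapts to $K$-theory Fiebig's argument \cite{F} for the projectivity of Braden-MacPherson sheaves \cite{BM}.

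Our classes depend on choices, and we do not determine for which modules a single sheaf suffices. We also do not decide the original statement for diagrams which do not contain $A_{9}$.

Section \ref{sec background} collects what we need about MV cycles and preprojective algebras. The conjecture and our results are stated in Section \ref{sec results}. Section \ref{sec BS} concerns the $K$-theory of Bott-Samelson varieties. The positive results are proved in Section \ref{sec proof K}, and the counterexample is treated in Section \ref{sec proof counterexample}.

\section{Mirkovi\'{c}-Vilonen cycles and preprojective algebras}\label{sec background}

\subsection{Notations}\label{subsec notations}
Let $I$ be the set of vertices of the Dynkin diagram of $G$. For $i\in I$ we have the simple root $\alpha_{i}$, the simple reflection $s_{i}$ in the Weyl group $W$, and the Chevalley generator $e_{i}\in\mathfrak{n}=\operatorname{Lie}N$. Let $Q$ be the root lattice and $Q_{+}=\sum_{i}\mathbb{N}\alpha_{i}$. We write $\mu\leq\lambda$ if $\lambda-\mu\in Q_{+}$, and $\hgt$ for the height. Roots and coroots are identified by the invariant form with $(\alpha_{i},\alpha_{i})=2$.

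The group $G^{\vee}$ is adjoint, so its maximal torus $T$ has character lattice $Q$. Let $R=\Z[Q]$ be the representation ring of $T$. It is a unique factorization domain. Denote by $\F$ its fraction field and by $\varepsilon:R\to\Z$ the map $e^{\mu}\mapsto1$. Set
$$R'=R[(1-e^{\alpha})^{-1}\mid\alpha\text{ a root}].$$

For a $T$-variety $X$, let $K^{T}(X)$ be the Grothendieck group of equivariant coherent sheaves. If $X$ is projective, a class $\kappa$ has an Euler characteristic $\chi(\kappa)\in R$. The letter $\chi$ also denotes the topological Euler characteristic, and $\int d\chi$ is integration of constructible functions against it. We often use that a variety with a torus action has the same Euler characteristic as its fixed locus.

\subsection{Mirkovi\'{c}-Vilonen cycles}\label{subsec MV cycles}
We follow \cite{MV} and \cite{BKK}. Let $\Gr$ be the neutral component of $G^{\vee}((t))/G^{\vee}[[t]]$. Its $T$-fixed points are the cosets $L_{\mu}$ of $t^{\mu}$, for $\mu\in Q$. The ample generator $\cO(1)$ of its Picard group is linearized so that the fibre at $L_{\mu}$ has character $e^{\mu}$.

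Let $S_{\pm}^{\mu}=N^{\vee}_{\pm}((t))L_{\mu}$ be the semi-infinite orbits. Then $S_{+}^{\mu}$ (resp.\ $S_{-}^{\mu}$) is the attracting set of $L_{\mu}$ for a regular dominant (resp.\ antidominant) cocharacter, and
$$\overline{S_{+}^{\mu}}=\bigcup_{\eta\leq\mu}S_{+}^{\eta},\qquad\overline{S_{-}^{\mu}}=\bigcup_{\eta\geq\mu}S_{-}^{\eta}.$$
The extremal section $\theta_{\mu}$ of $\cO(1)$ has weight $\mu$, and its zero set in $\overline{S_{-}^{\mu}}$ is $\bigcup_{i}\overline{S_{-}^{\mu+\alpha_{i}}}$.

Set $X(\lambda,\mu)=\overline{S_{+}^{\lambda}\cap S_{-}^{\mu}}$. It is empty unless $\mu\leq\lambda$, in which case it is projective of pure dimension $\hgt(\lambda-\mu)$. Its irreducible components are the \textit{MV cycles}. For $\nu\in Q_{+}$ we write $X_{\nu}=X(0,-\nu)$.

\begin{lem}\label{lem closure}
$X(\lambda,\mu)=\overline{S_{+}^{\lambda}}\cap\overline{S_{-}^{\mu}}$ as sets.
\end{lem}
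\begin{proof}
By induction and symmetry, it suffices to show that any $x\in S_{+}^{\lambda}\cap S_{-}^{\mu}$ lies in $X(\lambda+\alpha_{i},\mu)$. Consider the minimal parabolic subgroup of type $i$ containing $N_{+}^{\vee}$. Let $y_{i}$ be the root subgroup of $-\alpha_{i}$. By the Iwasawa decomposition, $x=g\,y_{i}(p)L_{\eta}$, where $g$ is a loop in the unipotent radical of this parabolic and $p\in\C((t))$. A calculation in $SL_{2}$ gives $\lambda=\eta+m\alpha_{i}$ with $m=\max\{0,-(\alpha_{i},\eta)-\operatorname{val}p\}$. Since $y_{i}$ normalizes the unipotent radical, the point $y_{i}(ct^{-(\alpha_{i},\eta)-m-1})x$ lies in $S_{+}^{\lambda+\alpha_{i}}\cap S_{-}^{\mu}$ for all $c\neq0$. It tends to $x$ as $c\to0$.
\end{proof}

The algebra $U(\mathfrak{n})$ acts on $\C[N]$ from the left, and $\langle a,b\rangle=(a\cdot b)(1)$ is a nondegenerate pairing. Every MV cycle $Z$ has a vector $b_{Z}$ in the MV basis of $\C[N]$. It is unchanged when $Z$ is translated by some $t^{\eta}$, and it equals $1$ if $Z$ is a point.

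\begin{thm}[\cite{BKK}, Theorem 1.3]\label{thm hyperplane}
Let $Z$ be a component of $X(\lambda,\mu)$. Then $e_{i}\cdot b_{Z}=\sum m_{Z'}b_{Z'}$, where $Z'$ runs over the components of $X(\lambda,\mu+\alpha_{i})$ and $m_{Z'}$ is the multiplicity of $Z'$ in the divisor of $\theta_{\mu}|_{Z}$.
\end{thm}

For a coherent sheaf on $X(\lambda,\mu)$, form the sum of the $b_{Z}$, each weighted by the length of the sheaf at the generic point of the component $Z$. This defines the \textit{support cycle}
$$b:K^{T}(X(\lambda,\mu))\to\C[N].$$

\subsection{Preprojective algebras and their modules}\label{subsec preprojective}
Fix an orientation of the Dynkin diagram, and let $\Lambda$ be the preprojective algebra. A $\Lambda$-module is a finite-dimensional space $M=\bigoplus_{i\in I}M_{i}$ with maps $M_{ji}:M_{i}\to M_{j}$ for adjacent $i,j$, such that $\sum_{j}\pm M_{ij}M_{ji}=0$ for each $i$. The signs are given by the orientation. Put $\dimv M=\sum_{i}(\dim M_{i})\alpha_{i}$.

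Integer-valued constructible functions of $\Lambda$-modules which are invariant under isomorphism form a $Q_{+}$-graded associative ring \cite{Lu}, with product
$$(g*h)(M)=\int_{U\subseteq M}g(U)\,h(M/U)\,d\chi.$$
Let $\one_{\mu}$ be the characteristic function of the modules of dimension vector $\mu$. Following \cite{Lu} and \cite{GLS}, the \textit{character} $\xi_{M}\in\C[N]$ is defined by
\begin{equation}\label{equ xi}
\langle e_{i_{1}}\cdots e_{i_{d}},\xi_{M}\rangle=(\one_{\alpha_{i_{1}}}*\cdots*\one_{\alpha_{i_{d}}})(M).
\end{equation}
The characters of general points of the components of the module varieties form the dual semicanonical basis.

Let $\Pol(M)$ be the convex hull of the dimension vectors of the submodules of $M$. If $M$ is general in a component, then $-\Pol(M)$ is the moment polytope of the corresponding MV cycle (\cite{BK}, \cite{BKT}; see \cite[Theorem 1.1]{BKK}).

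\section{The Baumann-Kamnitzer-Knutson conjecture and main results}\label{sec results}

\subsection{The Baumann-Kamnitzer-Knutson conjecture}\label{subsec conjecture}
Let $\G_{\mu}(M[t]/t^{n})$ be the projective variety of $\Lambda[t]$-submodules of $M\otimes\C[t]/t^{n}$ with dimension vector $\mu$. Let $\G(M[t]/t^{n})$ be the disjoint union over $\mu$. We let $T$ act on the cohomology of $\G_{\mu}(M[t]/t^{n})$ by the character $e^{-\mu}$.

\begin{conj}[\cite{BKK}, Conjecture 1.10]\label{conj BKK}
For each $\Lambda$-module $M$ with $\dimv M=\nu$, there is a coherent sheaf $\cF_{M}$ supported on $X_{\nu}$ such that, for all $n$,
$$\Gamma(\Gr,\cF_{M}(n))\cong H^{\bullet}(\G(M[t]/t^{n}))$$
as representations of $T$.
\end{conj}

If odd cohomology is counted with a minus sign, the right hand side has class
$$\chi_{n}(M)=\sum_{\mu}\chi(\G_{\mu}(M[t]/t^{n}))\,e^{-\mu}\in R.$$
The submodules fixed by rescaling $t$ are the graded ones. Hence, as observed in \cite{BKK},
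\begin{equation}\label{equ chains}
\chi_{n}(M)=\int_{M\supseteq U^{1}\supseteq\cdots\supseteq U^{n}}e^{-\dimv U^{1}-\cdots-\dimv U^{n}}\,d\chi,
\end{equation}
where the $U^{k}$ are $\Lambda$-submodules.

\subsection{Main results}\label{subsec main results}
Our first result is the conjecture in $K$-theory.

\begin{thm}\label{thm main}
Let $M$ be any $\Lambda$-module and $\nu=\dimv M$. There are $T$-equivariant coherent sheaves $\cF_{M}^{+}$ and $\cF_{M}^{-}$ on $X_{\nu}$ with the following properties:

(a). For every $n\geq0$, the sheaves $\cF_{M}^{\pm}(n)$ have no higher cohomology and
$$[\Gamma(X_{\nu},\cF_{M}^{+}(n))]-[\Gamma(X_{\nu},\cF_{M}^{-}(n))]=\chi_{n}(M).$$

(b). The class $\kappa_{M}=[\cF_{M}^{+}]-[\cF_{M}^{-}]$ has support cycle $b(\kappa_{M})=\xi_{M}$.
\end{thm}

By the localization theorem, $\kappa_{M}$ is a unique $\F$-linear combination of the classes of the fixed points $L_{\mu}$. Its \textit{moment polytope} is the convex hull of the $\mu$ which occur.

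\begin{cor}\label{cor polytope}
The moment polytope of $\kappa_{M}$ is $-\Pol(M)$. In particular it is an MV polytope when $M$ is general in a component.
\end{cor}

The next result shows that the signs in $\chi_{n}(M)$ cannot be dropped.

\begin{thm}\label{thm counterexample}
Let $G=SL_{10}$, and let $M$ be the direct sum of $204$ copies of the indecomposable injective module at the middle vertex, so that $\dim M=5100$. For $m\geq1$ and $n=10302\,m$ we have
$$\dim H^{\bullet}(\G(M[t]/t^{n}))\geq(m+1)^{5151}.$$
Hence Conjecture \ref{conj BKK} is false. It fails whenever the Dynkin diagram contains $A_{9}$.
\end{thm}

Theorem \ref{thm main} follows from two further results. The first concerns the series
$$u(M)=\lim_{n\to\infty}\chi_{n}(M)\in\Z[[e^{-\alpha_{i}}\mid i\in I]],$$
which counts chains $M\supseteq U^{1}\supseteq U^{2}\supseteq\cdots$ with $U^{k}=0$ for large $k$. It is a rational function, and a priori the dimension vector of any submodule can contribute a pole.

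\begin{thm}\label{thm poles}
For every $\Lambda$-module $M$ we have $u(M)\in R'$.
\end{thm}

The second does not involve $\Lambda$. Let $\Omega$ be an interval of the poset $Q$. A \textit{triangular system} on $\Omega$ is a direct sum $V=\bigoplus_{\mu\in\Omega}V_{\mu}$ of free $R$-modules of finite rank, with an endomorphism $\Phi$ such that
$$(\Phi-e^{\mu})V_{\mu}\subseteq\bigoplus_{\eta<\mu}V_{\eta}\quad\text{for all }\mu\in\Omega.$$
We call it \textit{admissible} if $V\otimes R'$ is the direct sum of the eigenspaces of $\Phi$. Denote by $\Phi_{i}$ the sum of the components $V_{\mu}\to V_{\mu-\alpha_{i}}$ of $\Phi$.

\begin{thm}\label{thm realization}
Let $(V,\Phi)$ be an admissible triangular system on $[-\nu,0]$. Let $v\in V$ have component $v_{0}$ in $V_{0}$, and let $f:V\to R$ be a linear form. Then there is $\kappa\in K^{T}(X_{\nu})$ such that
\begin{align}
\chi(\kappa(n))&=f(\Phi^{n}v)&&\text{for all }n\geq0,\label{equ realization a}\\
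\langle e_{i_{1}}\cdots e_{i_{d}},b(\kappa)\rangle&=\varepsilon f(\Phi_{i_{d}}\cdots\Phi_{i_{1}}v_{0})&&\text{whenever }\alpha_{i_{1}}+\cdots+\alpha_{i_{d}}=\nu.\label{equ realization b}
\end{align}
\end{thm}

\subsection{A reformulation by a transfer operator}\label{subsec transfer}
Let $\cA=\bigoplus_{\mu\in Q_{+}}\cA_{\mu}$ be the ring generated by all the $\one_{\mu}$. Each $\cA_{\mu}$ is a free abelian group of finite rank. We work in the ring $\prod_{\mu}\cA_{\mu}\otimes\F$. Put $\one=\sum_{\mu}\one_{\mu}$, let $\sigma$ be the automorphism which multiplies the part of degree $\mu$ by $e^{-\mu}$, and define
$$\Phi(g)=\sigma(g)*\one.$$
Then (\ref{equ chains}) reads
\begin{equation}\label{equ transfer}
\chi_{n}=\sigma^{n}(\one)*\cdots*\sigma(\one)*\one=\Phi^{n}(\one).
\end{equation}
In the limit we get $u=\sigma(u)*\one$. Thus $u_{0}=1$ and
\begin{equation}\label{equ recursion}
(1-e^{-\mu})\,u_{\mu}=\sum_{0\leq\eta<\mu}e^{-\eta}\,u_{\eta}*\one_{\mu-\eta}.
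\end{equation}
It follows that $u_{\mu}\in\cA_{\mu}\otimes R''$, where $R''$ is obtained from $\Z[e^{-\alpha_{i}}\mid i\in I]$ by inverting $1-e^{-\beta}$ for all nonzero $\beta\in Q_{+}$. The element $u$ is a multiplicative analogue of the element $n_{x}\in N$ used in \cite{BKK}.

Fix $\nu\in Q_{+}$. Discarding the degrees $\mu\not\leq\nu$, we obtain a triangular system $(V,\Phi)$ on $[-\nu,0]$ with $V_{-\mu}=\cA_{\mu}\otimes R$.

\begin{lem}\label{lem reduction}
Theorems \ref{thm poles} and \ref{thm realization} imply Theorem \ref{thm main}.
\end{lem}
\begin{proof}
The coordinates of $u_{\mu}$ in a basis of $\cA_{\mu}$ are rational linear combinations of values $u(M')$. So they lie in $R'\otimes\Q$ by Theorem \ref{thm poles}. They also lie in $R''$, and no prime number divides an element $1-e^{-\beta}$. Hence they lie in $R'$. Right multiplication by $u$ is therefore a unitriangular automorphism of $V\otimes R'$. Since
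\begin{equation}\label{equ diagonalize}
\Phi(g*u)=\sigma(g)*u,
\end{equation}
it diagonalizes $\Phi$, and the system is admissible.

Apply Theorem \ref{thm realization} with $v=\one$ and with $f$ the evaluation at $M$. By (\ref{equ transfer}), the resulting class satisfies $\chi(\kappa(n))=\chi_{n}(M)$. After applying $\varepsilon$, the operator $\Phi_{i}$ is right multiplication by $\one_{\alpha_{i}}$. So (\ref{equ xi}) and (\ref{equ realization b}) give $b(\kappa)=\xi_{M}$.

It remains to choose representatives of $\kappa$. Let $\mathcal{G}$ be an equivariant coherent sheaf on $X_{\nu}$, let $m$ be large, and put $E=\Gamma(X_{\nu},\cO(m))^{*}$. The Koszul complex gives
$$[\mathcal{G}]=\sum_{j\geq1}(-1)^{j-1}[\mathcal{G}(jm)\otimes\textstyle\bigwedge^{j}E].$$
By Serre vanishing, the nonnegative twists of the sheaves on the right have no higher cohomology. Writing $\kappa$ in this way and collecting the terms of each sign, we get $\cF_{M}^{\pm}$.
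\end{proof}

\section{Equivariant $K$-theory of Bott-Samelson varieties}\label{sec BS}
This section prepares the proof of Theorem \ref{thm realization}. We refer to \cite{CG} and \cite{Th} for equivariant $K$-theory and the localization theorem, and to \cite{Ku} for Bott-Samelson varieties.

\subsection{Bott-Samelson varieties and their cells}\label{subsec cells}
Let $\lambda\in Q$ be dominant. The orbit of $L_{\lambda}$ under the standard Iwahori subgroup has closure $\overline{\Gr^{\lambda}}\subseteq\overline{S_{+}^{\lambda}}$. Choose a Bott-Samelson resolution
$$\pi:Y=Y_{\lambda}\to\overline{\Gr^{\lambda}}.$$
It is equivariant for the Iwahori subgroup and for $\widehat{T}=T\times\C^{\times}$, where $\C^{\times}$ is the loop rotation. The variety $Y$ is an iterated $\mathbb{P}^{1}$-bundle. The set $Y^{T}$ is finite, all tangent $T$-weights at its points are roots, and $\pi^{-1}(L_{\lambda})$ is a point.

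Set $P=P_{\lambda}=K^{T}(Y)$. This is a free $R$-module, and the pairing $(p,p')\mapsto\chi(p\,p')$ on it is perfect. Let $\Phi$ act on $P$ as multiplication by $\pi^{*}\cO(1)$. For $\mu\in Q$, let $r_{\mu}$ denote restriction to the fixed points lying over $L_{\mu}$. By localization, $\Phi$ is diagonalizable on $P\otimes\F$, and $r_{\mu}$ is the projection to the $e^{\mu}$-eigenspace.

A cocharacter of $\widehat{T}$ with fixed locus $Y^{T}$ gives a Bia\l{}ynicki-Birula decomposition of $Y$ into cells.

\begin{lem}\label{lem cells}
Let $Y^{\circ}$ be an open union of such cells and $Y'=Y\setminus Y^{\circ}$.

(a). $K^{T}(Y^{\circ})$ is free, and restriction to the fixed points of $Y^{\circ}$ is injective.

(b). $K^{T}(Y')\to P$ is injective. Its image consists of the classes vanishing at all fixed points of $Y^{\circ}$.
\end{lem}
\begin{proof}
The decomposition is filtrable, and each cell is a representation of $T$ with a single fixed point. So each of the two $K$-groups is generated by as many elements as there are fixed points. By localization this number is its rank. Hence both groups are free, and injectivity may be checked over $\F$, where it follows from localization. The last claim follows from the exact sequence $K^{T}(Y')\to P\to K^{T}(Y^{\circ})\to0$.
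\end{proof}

\begin{lem}\label{lem stalk}
For every $\mu\in Q$, the $R$-module $r_{\mu}(P)$ is free.
\end{lem}
\begin{proof}
We may assume that $L_{\mu}\in\overline{\Gr^{\lambda}}$. The open set $G^{\vee}[t^{-1}]L_{0}$ is contracted to $L_{0}$ by the loop rotation, and $t^{\mu}$ normalizes $\widehat{T}$. So
$$\mathcal{U}=t^{\mu}G^{\vee}[t^{-1}]L_{0}\cap\overline{\Gr^{\lambda}}$$
is a $\widehat{T}$-stable affine open set, contracted to $L_{\mu}$ by a cocharacter of $\widehat{T}$. The cocharacters with this property are those in an open cone, so we can choose one with fixed locus $Y^{T}$ on $Y$. Then $\pi^{-1}(\mathcal{U})$ is the union of the cells of the fixed points over $L_{\mu}$. Restriction to an open set is surjective. By Lemma \ref{lem cells} (a), $r_{\mu}(P)\cong K^{T}(\pi^{-1}(\mathcal{U}))$ is free.
\end{proof}

\subsection{Localization at a root}\label{subsec rank one}
Let $\alpha$ be a positive root. It is primitive in $Q$, so $1-e^{\alpha}$ is a prime element of $R$. Denote by $R_{\alpha}$ the completion of the local ring of $R$ at this prime.

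\begin{lem}\label{lem rank one}
The $R_{\alpha}[\Phi]$-module $P\otimes R_{\alpha}$ is a direct sum of cyclic modules
$$R_{\alpha}[\Phi]\Big/\prod_{\eta\in\Sigma}(\Phi-e^{\eta}).$$
Here each $\Sigma$ is a finite subset of a coset of $\Z\alpha$, and it satisfies
\begin{equation}\label{equ string}
\eta\in\Sigma,\quad m>0,\quad(\eta-m\alpha,\alpha)\geq0\quad\Longrightarrow\quad\eta-m\alpha\in\Sigma.
\end{equation}
\end{lem}
\begin{proof}
Write $T=T'\times\C^{\times}$, where $T'=\ker\alpha$ and $e^{\alpha}$ is the coordinate on the second factor. Then $R_{\alpha}=k[[x]]$, where $k$ is the fraction field of the representation ring of $T'$ and $e^{\alpha}=\exp x$. The fixed locus $Y^{T'}$ is smooth and projective, and it has a cell decomposition. The localization theorem and the Chern character give
$$P\otimes R_{\alpha}\cong H^{\bullet}_{\C^{\times}}(Y^{T'},\Q)\otimes_{\Q[x]}k[[x]].$$
Over each component of $\Gr^{T'}$, the operator $\Phi$ becomes a nonzero scalar times $\exp c$, where $c$ is the equivariant first Chern class of $\cO(1)$.

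The components of $\Gr^{T'}$ are components of the affine Grassmannian of the centralizer of $T'$, a group of semisimple rank one. The fixed points in a component are indexed by a coset of $\Z\alpha$. Every Iwahori Schubert variety $Z$ in a component has exactly one cell of each dimension up to $\dim Z$. It is rationally smooth, because the Kazhdan-Lusztig polynomials of the infinite dihedral group are trivial. The set $\Sigma=\{\eta\mid L_{\eta}\in Z\}$ is a lower set for the Bruhat order, so it satisfies (\ref{equ string}).

The map $Y^{T'}\to\Gr^{T'}$ is equivariant for the Iwahori subgroup of the centralizer. By the equivariant decomposition theorem \cite{BL}, the direct image of the constant sheaf is a sum of shifts of constant sheaves on such varieties $Z$. So $H^{\bullet}_{\C^{\times}}(Y^{T'},\Q)$ is a direct sum of $\Q[x,c]$-modules $H^{\bullet}_{\C^{\times}}(Z,\Q)$.

Since $c$ is ample and $Z$ has one cell of each dimension, the powers of $c$ span $H^{\bullet}(Z,\Q)$. By Nakayama's lemma, the corresponding summand of $P\otimes R_{\alpha}$ is cyclic over $R_{\alpha}[\Phi]$. It is free over $R_{\alpha}$, and the characteristic polynomial of $\Phi$ on it is the displayed product, by localization.
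\end{proof}

\section{Proofs of the results: The conjecture in $K$-theory}\label{sec proof K}

\subsection{A reflection formula}\label{subsec reflection}
Fix $i\in I$ and a $\Lambda$-module $M$. Let $E=\bigoplus M_{j}$, the sum being over the neighbours $j$ of $i$. As in the definition of the reflection functors in \cite{BK}, we collect the arrows at $i$ into two maps
$$M_{i}\xrightarrow{\ a\ }E\xrightarrow{\ a^{*}\ }M_{i},$$
with the signs included in $a^{*}$, so that $a^{*}a=0$. The relations at the other vertices involve these maps only through $c=aa^{*}$. Put
$$J=\im a,\qquad H=\ker a^{*},\qquad\widetilde{H}=\ker c.$$
Then $\im c\subseteq J\subseteq H\subseteq\widetilde{H}$. Choose a complement $J_{0}$ of $\im c$ in $J$.

Let $C$ be the affine space of subspaces $H'$ with $J\subseteq H'\subseteq\widetilde{H}$ and $\widetilde{H}/J=H/J\oplus H'/J$. For $H'\in C$, define $M_{H'}$ by replacing $M_{i}$ with $E/H'\oplus J_{0}$. The new incoming map is the projection to $E/H'$. The new outgoing map is induced by $c$ on $E/H'$ and is the inclusion on $J_{0}$. This is a $\Lambda$-module. It has the same $c$ and $J$ as $M$, with $H'$ in place of $H$.

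\begin{prop}\label{prop reflection}
Let $s=\dim\ker a$ and $d=\dim H/J$. Then the following holds in $\F$:
\begin{equation}\label{equ reflection}
(1-e^{\alpha_{i}})^{s}\;s_{i}\bigl(u(M)\bigr)=(1-e^{-\alpha_{i}})^{d}\int_{H'\in C}u(M_{H'})\,d\chi.
\end{equation}
Moreover, as a power series in the $e^{-\alpha_{j}}$ with $j\neq i$, the function $u(M)$ has all its coefficients in $\Z[q,(1-q)^{-1}]$, where $q=e^{-\alpha_{i}}$.
\end{prop}
\begin{proof}
Since $u_{\mu}\in\cA_{\mu}\otimes R''$, the integrand is a constructible function of $H'$. We compute in $\Q(q)[[e^{-\alpha_{j}}\mid j\neq i]]$, which contains $R''$. The reflection $s_{i}$ acts on this ring by inverting $q$ and multiplying $e^{-\alpha_{j}}$ by $q$ for each neighbour $j$ of $i$.

We count chains of submodules $U^{1}\supseteq U^{2}\supseteq\cdots$ by first fixing the spaces $U_{j}^{k}$ for $j\neq i$. Let $E^{k}\subseteq E$ be the sum of the $U_{j}^{k}$ over the neighbours of $i$. The fixed spaces must be stable under the arrows not involving $i$ and must satisfy $cE^{k}\subseteq E^{k}$. These conditions are the same for $M$ and for all $M_{H'}$. For a subspace $D\subseteq E$ write
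$$|D|=\sum_{k\geq1}\dim(D\cap E^{k}).$$

It remains to choose a decreasing chain, zero for large $k$, with
$$a^{*}E^{k}\subseteq U_{i}^{k}\subseteq a^{-1}E^{k}.$$
Let $\zeta_{M}(q)$ be the integral of $q^{\sum_{k}\dim U_{i}^{k}}$ over these choices. Take a basis of $M_{i}$ adapted to both filtrations $a^{*}E^{k}$ and $a^{-1}E^{k}$. For a basis vector $w$, let $l(w)$ and $m(w)$ be the numbers of $k\geq1$ with $w\in a^{*}E^{k}$ and with $w\in a^{-1}E^{k}$ respectively. Thus $m(w)=\infty$ exactly when $w\in\ker a$. Counting the fixed points of the diagonal torus, we find
\begin{equation}\label{equ zeta}
\zeta_{M}(q)=\Pi(q)\prod_{m(w)=\infty}\frac{q^{l(w)}}{1-q},\qquad\Pi(q)=\prod_{m(w)<\infty}\bigl(q^{l(w)}+\cdots+q^{m(w)}\bigr).
\end{equation}
This proves the last assertion.

The vectors $a(w)$ with $m(w)<\infty$ form a basis of $J$ adapted to the filtrations $cE^{k}$ and $J\cap E^{k}$. So $\Pi$ depends only on $c$, $J$ and the $E^{k}$, and it is the same for all $M_{H'}$. We also have
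$$\sum_{w}l(w)=|E|-|H|,\qquad\sum_{m(w)=\infty}l(w)=|\widetilde{H}|-|H|,\qquad\sum_{m(w)<\infty}m(w)=|J|.$$
Substituting these into (\ref{equ zeta}), for $M$ and for $M_{H'}$, gives
\begin{equation}\label{equ two zetas}
q^{|E|}\zeta_{M}(q^{-1})=\frac{q^{|H|-|J|}\,\Pi(q)}{(1-q^{-1})^{s}},\qquad\zeta_{M_{H'}}(q)=\frac{q^{|\widetilde{H}|-|H'|}\,\Pi(q)}{(1-q)^{d}}.
\end{equation}
Here we used that the outgoing map of $M_{H'}$ has kernel $\widetilde{H}/H'$, of dimension $d$.

Now choose a basis of $\widetilde{H}/J$ adapted to $H/J$ and to the images of the spaces $\widetilde{H}\cap E^{k}$. Its diagonal torus acts on $C$ and preserves $|H'|$. The only fixed point is the coordinate complement of $H/J$, for which $|\widetilde{H}|-|H'|=|H|-|J|$. Therefore
$$\int_{H'\in C}q^{|\widetilde{H}|-|H'|}\,d\chi=q^{|H|-|J|}.$$
Together with (\ref{equ two zetas}), this yields
$$(1-q^{-1})^{s}\,q^{|E|}\zeta_{M}(q^{-1})=(1-q)^{d}\int_{H'\in C}\zeta_{M_{H'}}(q)\,d\chi.$$
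The factor $q^{|E|}$ is exactly the effect of $s_{i}$ on the monomial which records the dimensions of the $U_{j}^{k}$, $j\neq i$. Multiplying by this monomial and integrating over these spaces, we obtain (\ref{equ reflection}).
\end{proof}

\subsection{The proof of Theorem \ref{thm poles}}\label{subsec proof poles}
Call a prime element of $R$ \textit{bad} if it is a pole of some $u(M)$ and is not associate to $1-e^{\alpha}$ for any root $\alpha$. We must show that there are no bad primes.

Since $u(M)\in R''$, every bad prime is associate to $\psi(e^{-\gamma})$, where $\psi$ is a cyclotomic polynomial and $\gamma\in Q_{+}$ is primitive. The prime determines $\gamma$ up to sign. By (\ref{equ reflection}), the set of bad primes is stable under $W$.

Suppose that there is a bad prime, and choose one with $\gamma$ of minimal height. Since $(\gamma,\gamma)>0$, there is $i$ with $(\gamma,\alpha_{i})>0$. The prime $\psi(e^{-s_{i}\gamma})$ is bad, so $s_{i}\gamma\in\pm Q_{+}$. By minimality $s_{i}\gamma\in-Q_{+}$. As $s_{i}$ changes only the coefficient of $\alpha_{i}$, this forces $\gamma=\alpha_{i}$. So the prime is $\psi(q)$, with $q=e^{-\alpha_{i}}$ and $\psi(1)\neq0$.

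For any $M$ there is a product $h$ of elements $1-e^{-\beta}$, with $\beta\in Q_{+}\setminus\mathbb{N}\alpha_{i}$, such that $h\,u(M)$ is a polynomial in the $e^{-\alpha_{j}}$, $j\neq i$, with coefficients in $\Q(q)$. By the last assertion of Proposition \ref{prop reflection}, these coefficients lie in $\Z[q,(1-q)^{-1}]$. Since $\psi(q)$ does not divide $h$, it is not a pole of $u(M)$. This contradiction proves the theorem.

\subsection{A lifting lemma}\label{subsec lifting}
The following lemma is modelled on \cite{F}.

\begin{lem}\label{lem lifting}
Let $(V,\Phi)$ be an admissible triangular system on an interval $\Omega$ consisting of dominant weights. Let $\lambda\in\Omega$ and $v\in V_{\lambda}$. Then there is an $R[\Phi]$-linear map $\phi:P_{\lambda}\to V$ with
$$\phi(1)\in v+\bigoplus_{\mu<\lambda}V_{\mu}.$$
\end{lem}
\begin{proof}
Admissibility says that the projections of $V\otimes\F$ to the eigenspaces preserve $V\otimes R'$. These projections are polynomials in $\Phi$ over $\F$. So admissibility passes to $\Phi$-stable sums of the $V_{\mu}$ and to the quotients by such sums. In particular we may assume that $\lambda$ is the largest element of $\Omega$.

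List $\Omega$ as $\mu_{1}=\lambda,\mu_{2},\ldots$, in such a way that larger elements come first. Let $V^{j}=V/\bigoplus_{l>j}V_{\mu_{l}}$ and $P=P_{\lambda}$. The map $p\mapsto r_{\lambda}(p)v$ from $P$ to $V^{1}$ is $R[\Phi]$-linear. It suffices to show that any $R[\Phi]$-linear map $\phi:P\to V^{j-1}$ lifts to $V^{j}$.

Put $\mu=\mu_{j}$. Over $\F$, the sequence
$$0\to V_{\mu}\to V^{j}\to V^{j-1}\to0$$
has a unique $\Phi$-linear splitting $\iota$. We claim that
\begin{equation}\label{equ claim}
\iota\phi(\ker r_{\mu})\subseteq V^{j}.
\end{equation}
Assume this for the moment. By Lemma \ref{lem stalk}, $P=\ker r_{\mu}\oplus P'$ with $P'$ free. Define $\widetilde{\phi}$ to be $\iota\phi$ on $\ker r_{\mu}$ and any $R$-linear lift of $\phi$ on $P'$. The difference $\widetilde{\phi}-\iota\phi$ factors through $r_{\mu}$ and takes values in $V_{\mu}\otimes\F$. So it commutes with $\Phi$, and $\widetilde{\phi}$ is the required lift.

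We now prove (\ref{equ claim}). By admissibility, $\iota\phi(P)\subseteq V^{j}\otimes R'$. So we only need to check (\ref{equ claim}) over $R_{\alpha}$ for each positive root $\alpha$. For this it is enough to find some $\Phi$-linear lift of $\phi$ over $R_{\alpha}$. Indeed, such a lift differs from $\iota\phi$ by a $\Phi$-linear map into the $e^{\mu}$-eigenspace, and this difference vanishes on $\ker r_{\mu}$.

We construct the lift on each summand in Lemma \ref{lem rank one}. Let $g$ be its generator and $h(\Phi)=\prod_{\eta\in\Sigma}(\Phi-e^{\eta})$ its relation. Choose any lift $w\in V^{j}\otimes R_{\alpha}$ of $\phi(g)$. We need a lift which is killed by $h(\Phi)$. There are three cases.

Case 1: $\mu\in\Sigma$. The operator $\Phi-e^{\mu}$ is injective on $V^{j-1}\otimes R_{\alpha}$. So the product of the other factors of $h(\Phi)$ kills $\phi(g)$, and sends $w$ into $V_{\mu}\otimes R_{\alpha}$. Hence $h(\Phi)w=0$.

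Case 2: $\mu\notin\Sigma+\Z\alpha$. Then $h(e^{\mu})$ is a unit of $R_{\alpha}$. Since $h(\Phi)w\in V_{\mu}\otimes R_{\alpha}$, the element $w-h(e^{\mu})^{-1}h(\Phi)w$ is a lift killed by $h(\Phi)$.

Case 3: $\mu\in\Sigma+\Z\alpha$ but $\mu\notin\Sigma$. Since $\mu$ is dominant, (\ref{equ string}) shows that all elements of $\Sigma$ are smaller than $\mu$. So none of them is among $\mu_{1},\ldots,\mu_{j-1}$, and $h(\Phi)$ is injective on $V^{j-1}\otimes R_{\alpha}$. Hence $\phi(g)=0$, and we lift it by $0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm realization}}\label{subsec proof realization}
Translating a class by $t^{\eta}$ multiplies $\chi(\kappa(n))$ by $e^{n\eta}$ and preserves $b(\kappa)$. So, after multiplying $\Phi$ by a suitable $e^{\lambda_{0}}$, we may work on an interval $\Omega=[\lambda_{0}-\nu,\lambda_{0}]$ of dominant weights and look for a class on $X(\lambda_{0},\lambda_{0}-\nu)$. Now $v_{0}$ is the component of $v$ in $V_{\lambda_{0}}$. By Lemma \ref{lem lifting} and descending induction, we can write
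$$v=\sum_{\lambda\in\Omega}\phi_{\lambda}(1),$$
where $\phi_{\lambda}:P_{\lambda}\to V$ is $R[\Phi]$-linear and $\phi_{\lambda}(1)\in\bigoplus_{\mu\leq\lambda}V_{\mu}$.

Fix $\lambda\in\Omega$ and write $Y=Y_{\lambda}$. The pairing on $P_{\lambda}$ is perfect. So each linear form $g$ on $V$ determines a class $\kappa_{g}\in P_{\lambda}$ with
$$\chi(p\,\kappa_{g})=g(\phi_{\lambda}(p))\quad\text{for all }p\in P_{\lambda}.$$
Say that $g$ is \textit{supported above} $\mu$ if it vanishes on $V_{\eta}$ for all $\eta\not\geq\mu$. Then $g$ kills the $e^{\eta}$-eigenspace of $\Phi$ for all such $\eta$. By the localization formula, $r_{\eta}(\kappa_{g})=0$ for all such $\eta$.

Put $Y^{\mu}=\pi^{-1}(\overline{S_{-}^{\mu}})$. This is a closed union of cells for a regular antidominant cocharacter of $T$, namely the cells of the fixed points over the $L_{\eta}$ with $\eta\geq\mu$. By Lemma \ref{lem cells} (b), if $g$ is supported above $\mu$, then $\kappa_{g}$ comes from a unique class in $K^{T}(Y^{\mu})$. By Lemma \ref{lem closure} we obtain
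$$\pi_{*}\kappa_{g}\in K^{T}(X(\lambda,\mu)),\qquad\chi\bigl((\pi_{*}\kappa_{g})(n)\bigr)=g(\Phi^{n}\phi_{\lambda}(1)).$$

The form $f$ is supported above $\lambda_{0}-\nu$. Let $\kappa$ be the sum over all $\lambda\in\Omega$ of the classes $\pi_{*}\kappa_{f}$, viewed on $X(\lambda_{0},\lambda_{0}-\nu)$. It satisfies (\ref{equ realization a}).

It remains to compute $b(\kappa)$. The terms with $\lambda<\lambda_{0}$ have supports of smaller dimension, so we take $\lambda=\lambda_{0}$. We prove the following by induction on $d$: if $\mu=\lambda-\alpha_{i_{1}}-\cdots-\alpha_{i_{d}}\in\Omega$ and $g$ is supported above $\mu$, then the class $\pi_{*}\kappa_{g}$ on $X(\lambda,\mu)$ satisfies
\begin{equation}\label{equ induction}
\langle e_{i_{1}}\cdots e_{i_{d}},b(\pi_{*}\kappa_{g})\rangle=\varepsilon g(\Phi_{i_{d}}\cdots\Phi_{i_{1}}v_{0}).
\end{equation}
If $d=0$, the class lives on a point and has Euler characteristic $g(v_{0})$, so (\ref{equ induction}) holds.

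Let $d>0$. The form $g\circ(\Phi-e^{\mu})$ is supported above $\mu$ and vanishes on $V_{\mu}$. So we can write it as $\sum_{i}g_{i}$, with $g_{i}$ supported above $\mu+\alpha_{i}$. Comparing components gives
\begin{equation}\label{equ gi}
\varepsilon g_{i}=\varepsilon g\circ\Phi_{i}\quad\text{on }V_{\mu+\alpha_{i}}.
\end{equation}
Tensoring with the complex $\theta_{\mu}:e^{\mu}\cO\to\cO(1)$ defines a Gysin map
$$K^{T}(Y^{\mu})\to K^{T}\Bigl(\bigcup_{i}Y^{\mu+\alpha_{i}}\Bigr),$$
which lifts multiplication by $\Phi-e^{\mu}$. By the injectivity in Lemma \ref{lem cells} (b), it sends $\kappa_{g}$ to $\sum_{i}\kappa_{g_{i}}$. The Gysin map commutes with $\pi_{*}$. On cycles of top dimension in $X(\lambda,\mu)$, it induces intersection with the divisor of $\theta_{\mu}$. Hence Theorem \ref{thm hyperplane} gives
$$e_{i}\cdot b(\pi_{*}\kappa_{g})=b(\pi_{*}\kappa_{g_{i}}).$$
Taking $i=i_{d}$ and using (\ref{equ gi}) and the induction hypothesis, we obtain (\ref{equ induction}). The case $g=f$ is (\ref{equ realization b}).

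This proves Theorem \ref{thm realization}. By Lemma \ref{lem reduction}, Theorem \ref{thm main} follows.

\subsection{The proof of Corollary \ref{cor polytope}}\label{subsec proof polytope}
Let $c_{\mu}\in\F$ be the coefficient of $L_{-\mu}$ in $\kappa_{M}$. Then $\chi_{n}(M)=\sum_{\mu}c_{\mu}e^{-n\mu}$ for all $n\geq0$, and this determines the $c_{\mu}$. By (\ref{equ transfer}) and (\ref{equ diagonalize}),
$$\chi_{n}=\Phi^{n+1}(u^{-1}*u)=\sigma^{n+1}(u^{-1})*u.$$
Hence $c_{\mu}=e^{-\mu}\bigl((u^{-1})_{\mu}*u_{\nu-\mu}\bigr)(M)$. This vanishes unless $M$ has a submodule of dimension vector $\mu$.

Now let $\mu$ be a vertex of $\Pol(M)$. If two submodules have dimension vector $\mu$, then the dimension vectors of their sum and intersection have average $\mu$, so the submodules coincide. By (\ref{equ chains}), the coefficient of $e^{-n\mu}$ in $\chi_{n}(M)$ is $1$. So the Newton polytope of $\chi_{n}(M)$ is $-n\Pol(M)$. On the other hand, clearing the denominators of the $c_{\mu}$ shows that this Newton polytope lies within a bounded distance of $n$ times the moment polytope of $\kappa_{M}$. Letting $n\to\infty$, we obtain the opposite inclusion.

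\section{Proofs of the results: The counterexample}\label{sec proof counterexample}
We find a subvariety of $\G(M[t]/t^{n})$ whose top Betti number is a sum of Littlewood-Richardson coefficients. In this section $\lambda,\mu,\tau,\eta$ denote partitions. We write $\lambda'$ for the transpose of $\lambda$, and set $\|\lambda\|=\sum_{j}(\lambda'_{j})^{2}$.

\subsection{A variety of nested submodules}\label{subsec nested}
Take the linear orientation of $A_{9}$. The indecomposable injective module $I_{5}$ has a basis $w_{a,b}$, $1\leq a,b\leq5$, with $w_{a,b}$ at the vertex $5+a-b$. The arrows send $w_{a,b}$ to $w_{a+1,b}$ and to $w_{a,b+1}$, where vectors with an index $6$ are zero. Let $M=I_{5}\otimes\C^{k}$, so that $\dim M=25k$.

The action $z\cdot w_{a,b}=z^{a}w_{a,b}$ of $\C^{\times}$ rescales the arrows. So it induces an action on $\G(M[t]/t^{n})$. Its fixed points are the $5\times5$ arrays of $\C[t]$-submodules of $(\C[t]/t^{n})^{k}$ which increase along rows and columns.

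Fix integers $p_{1},p_{2}\geq0$, and let $X$ be the variety of arrays
$$\begin{pmatrix}
0&0&0&0&E_{1}\\
0&0&C_{1}&C_{1}&B\\
0&C_{2}&A&D_{1}&B\\
0&C_{2}&D_{2}&B&B\\
E_{2}&B&B&B&B
\end{pmatrix}$$
with
\begin{gather*}
\dim A=2p_{1},\qquad\dim B=2p_{1}+2p_{2},\\
\dim C_{j}=p_{1},\qquad\dim D_{j}=2p_{1}+p_{2},\qquad\dim E_{j}=p_{1}+p_{2}.
\end{gather*}
The positions carrying the same letter form a connected region. So the equalities between entries are forced by the dimensions, and $X$ is open and closed in the fixed locus. The total rational Betti number of the fixed locus of a torus is at most that of the ambient variety. Hence
\begin{equation}\label{equ Borel}
\dim H^{\bullet}(\G(M[t]/t^{n}))\geq\dim H^{\bullet}(X).
\end{equation}
A point of $X$ consists of submodules $A\subseteq B$, together with two submodules of half the dimension in each of $A$, $B/A$ and $B$.

Call a partition \textit{doubled} if all its columns have even length. Let $c_{\lambda\mu}^{\tau}$ be the Littlewood-Richardson coefficient.

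\begin{lem}\label{lem Hall}
We have $\dim H^{\bullet}(X)\geq\sum c_{\lambda\mu}^{\tau}$, where the sum is over all doubled partitions $\lambda,\mu,\tau$ with $|\lambda|=2p_{1}$, $|\mu|=2p_{2}$ and $\tau\subseteq(n^{k})$.
\end{lem}
\begin{proof}
The variety $X$ is defined over $\Z$, and we count its points over a field with $q$ elements. We use two classical facts on finite modules over $\F_{q}[[t]]$.

(1). In a module of type $\tau$, the number of submodules of type $\eta\subseteq\tau$ is a monic polynomial in $q$ of degree $\sum_{j}\eta'_{j}(\tau'_{j}-\eta'_{j})$ (Birkhoff's formula, see \cite{Bu}).

(2). In a module of type $\tau$, the number of submodules of type $\lambda$ and cotype $\mu$ is a polynomial in $q$. It is zero if $c_{\lambda\mu}^{\tau}=0$. Otherwise it has degree $\frac{1}{2}(\|\tau\|-\|\lambda\|-\|\mu\|)$ and leading coefficient $c_{\lambda\mu}^{\tau}$ (Hall's theorem, see \cite[Chapter II, (4.3)]{Mac}).

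Fix the types $\lambda$, $\mu$, $\tau$ of $A$, $B/A$, $B$, with $\tau\subseteq(n^{k})$ and $c_{\lambda\mu}^{\tau}\neq0$. By (1) and (2), the number of pairs $A\subseteq B$ is a polynomial with leading coefficient $c_{\lambda\mu}^{\tau}$ and degree
$$k|\tau|-\|\tau\|+\tfrac{1}{2}(\|\tau\|-\|\lambda\|-\|\mu\|)=k|\tau|-\tfrac{1}{2}(\|\lambda\|+\|\mu\|+\|\tau\|).$$
By (1), the number of submodules of half the dimension in a module of type $\lambda$ is a polynomial of degree at most $\frac{1}{4}\|\lambda\|$. Equality holds exactly when $\lambda$ is doubled, and the polynomial is then monic. The same applies to $\mu$ and $\tau$, and each of the three choices is made twice.

Therefore $|X(\F_{q})|$ is a polynomial in $q$ of degree at most $2k(p_{1}+p_{2})$. Its coefficient in this degree is the sum in the statement. By Katz's theorem \cite[Appendix]{HR}, this polynomial is the $E$-polynomial of $X$. Each coefficient of the $E$-polynomial is at most $\dim H^{\bullet}(X)$.
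\end{proof}

\subsection{The proof of Theorem \ref{thm counterexample}}\label{subsec proof counterexample}
For a partition $\lambda$, let $\widehat{\lambda}$ be the doubled partition obtained by repeating each part twice. Its transpose is $2\lambda'$. We have
\begin{equation}\label{equ doubling}
c_{\widehat{\lambda}\,\widehat{\mu}}^{\widehat{\tau}}=c_{2\lambda',2\mu'}^{2\tau'}\geq c_{\lambda'\mu'}^{\tau'}=c_{\lambda\mu}^{\tau}.
\end{equation}
For the inequality, view the coefficients as dimensions of spaces of invariant sections on a product of flag varieties, and multiply by a fixed nonzero invariant section.

Let $l=102$, $k=2l$ and $\rho=(l-1,\ldots,1,0)$. For $m\geq1$ put
$$\lambda=(l-1)m\rho,\qquad\mu=m\rho,\qquad n=l(l-1)m=10302\,m.$$
Every weight of the irreducible $GL_{l}$-module $V(\mu)$ has entries between $0$ and $(l-1)m$. So its sum with $\lambda$ is dominant and has entries at most $n$. By the Brauer-Klimyk formula and the Weyl dimension formula,
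$$\sum_{\tau\subseteq(n^{l})}c_{\lambda\mu}^{\tau}=\dim V(m\rho)=(m+1)^{l(l-1)/2}=(m+1)^{5151}.$$
Take $p_{1}=|\lambda|$ and $p_{2}=|\mu|$. Combining (\ref{equ Borel}), Lemma \ref{lem Hall} and (\ref{equ doubling}), we obtain
$$\dim H^{\bullet}(\G(M[t]/t^{n}))\geq(m+1)^{5151}.$$

On the other hand, $\dim X_{\nu}=\hgt\nu=25k=5100$. For any coherent sheaf $\cF$ supported on $X_{\nu}$, the number $\dim\Gamma(\Gr,\cF(n))$ is, for large $n$, a polynomial in $n$ of degree at most $5100$. So no sheaf satisfies Conjecture \ref{conj BKK} for $M$.

If the Dynkin diagram contains $A_{9}$, we extend $M$ by zero. This changes neither $\G(M[t]/t^{n})$ nor $\dim X_{\nu}$, and the proof is complete.

\begin{rem}
By Theorem \ref{thm main}, the Euler characteristic of $\G(M[t]/t^{n})$ is $O(n^{5100})$. So in this example the even cohomology and the odd cohomology are each too large to come from a sheaf on $X_{\nu}$, although their difference comes from a class in $K^{T}(X_{\nu})$.
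\end{rem}

\end{document}
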